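\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{cor}{Corollary}
\newcommand\ipph{\textsc{IPPH}}
\newcommand\pph{\textsc{PPH}}

\title{\textbf{On haplotype inference with a bounded number of recombinations and recurrent mutations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In perfect phylogeny haplotyping we must split each of a set of diploid genotypes into two haplotypes, so that the haplotypes could have evolved on a tree with one mutation per site. This can be done in polynomial time, but real data are also shaped by recombination and recurrent mutation. In 2005 Song, Wu and Gusfield conjectured that the problem remains polynomial-time solvable when a single recombination is allowed. We prove this conjecture. More generally, we give a polynomial-time algorithm for every fixed number of recombinations and recurrent mutations. The root may be known or unknown, and a recombination may be allowed one crossover, several, or arbitrarily many. Nothing is assumed about the genotypes. The proof reduces an unknown solution to bounded size by removing its pendant subtrees and truncating the chains on the sides of its generator. We then restore the chains by solving an instance of 2-SAT, and the subtrees by solving a system of linear equations.
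\end{abstract}

\section{Introduction}

A diploid individual carries two copies of each chromosome region, its \emph{haplotypes}. Standard genotyping reports only their sum, the \emph{genotype}. It does not tell us how the states at different sites are distributed over the two copies. Recovering this information is called \emph{phasing}, and a poor phasing can suggest evolutionary events that never took place. Consider the genotypes $(0,0)$, $(2,2)$ and $(1,1)$. If the last is phased as $00+11$, then the haplotypes fit on a tree with one mutation per site. If it is phased as $01+10$, then a recombination or a repeated mutation is needed. It is therefore natural to infer the phasing and the evolutionary history together.

Gusfield \cite{G02} formalized this as \textsc{Perfect Phylogeny Haplotyping} (\pph), where the history must be a tree on which each site mutates at most once. This problem can be solved in polynomial time, with a known or an unknown root \cite{G02,BGLY03,EHK03}. Song, Wu and Gusfield \cite{SWG05} then introduced \textsc{Imperfect Phylogeny Haplotyping} (\ipph), allowing either one recurrent mutation or one recombination. They solved the first variant in polynomial time under an additional, empirically motivated assumption, and Sridhar et al.\ \cite{SBRS06} extended this line of work to any constant number of recurrent mutations. For one recombination, Song et al.\ gave a practical algorithm without a polynomial bound and conjectured that a polynomial-time algorithm exists. Wu and Gusfield \cite{WG07} developed further methods for bounding the number of recombinations that a set of genotypes requires. To the best of our knowledge, however, the conjecture has remained open.

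The difficulty is that, even when the crossover point is known, the sites on either side of it can have exponentially many {\pph} solutions, and we must find two that fit together. Several nearby problems are hard. Minimizing the number of recombinations, or of recurrent mutations, is NP-hard even for phased input \cite{WZZ01,BS07,FG82}. For unphased input it is NP-complete to decide whether there is a history whose recombination cycles are disjoint \cite{GMSZ10}.

In this article we prove the conjecture in a much more general form. We show that {\ipph} is polynomial-time solvable for every fixed number $k$ of recombinations and every fixed number $q$ of recurrent mutations. Both types of event may occur in the same history, as in the model of \cite{ILJH21}. The result also covers gene conversion and recombination with arbitrarily many crossovers.

Our starting point is the way in which van Iersel, Kelk, Stamoulis, Stougie and Boes \cite{IKSSB18}, building on \cite{IL13,KS14}, handle a different hidden choice, namely the location of the root. Once its pendant subtrees are removed, a network with $k$ reticulations consists of a \emph{generator} with $O(k)$ \emph{sides}, each carrying a chain. Long chains can be truncated, and later expanded again along a side. In their setting the subtrees and chains can be read off from the input. In ours they depend on the phasing, so we guess the truncated network instead. The idea of guessing a few critical elements on each side is taken from \cite{KSI12}, and the description of a pair of sites by parity constraints is taken from \cite{BGLY03,EHK03}. The new ingredient is a way of subdividing the sides after which every remaining choice has at most two options.

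Section~\ref{sec:prelim} defines the problem and states the result. In Section~\ref{sec:frame} we reduce a solution to a \emph{frame} of bounded size. In Section~\ref{sec:extend} we show how to rebuild a solution from the frame. Section~\ref{sec:conc} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

The \emph{sites} are $1,\dots,m$. A \emph{haplotype} is a vector in $\{0,1\}^m$ and a \emph{genotype} is a vector in $\{0,1,2\}^m$. The entry $g(c)$ counts the copies of state 1 at site $c$, so $g$ is \emph{heterozygous} at $c$ if $g(c)=1$. (Much of the literature uses the symbol 2 for this.) Given a set $G$ of $n$ genotypes, the \emph{column} of $c$ is $(g(c))_{g\in G}$. Site $c$ is \emph{monomorphic} in $R\subseteq G$ if $g(c)=0$ for all $g\in R$ or $g(c)=2$ for all $g\in R$. Otherwise it is \emph{polymorphic} in $R$.

Let $d\in\{1,2,\dots\}\cup\{\infty\}$. A \emph{$d$-history} is a directed acyclic graph with a single root and maximum indegree at most two, together with the following data. Nodes of indegree two are called \emph{recombination nodes}.
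\begin{enumerate}
\item Each site $c$ has an \emph{ancestral state} $\alpha(c)\in\{0,1\}$. The other state is \emph{derived}.
\item Each site $c$ has a \emph{local tree} $T_c$, obtained by keeping one incoming edge at each recombination node. As $c$ runs from 1 to $m$, the edge kept at any given node changes at most $d$ times. These changes are the \emph{crossovers}.
\item An edge entering a node of indegree one may be labelled by one site. Such a label is a \emph{mutation} of that site.
\end{enumerate}
The haplotype of a node has the derived state at $c$ precisely when the path in $T_c$ from the root to that node contains an odd number of mutations of $c$. For $d=1$ this is the usual ancestral recombination graph, and $d=2$ adds gene conversion. The number of \emph{recurrent mutations} is the number of mutations minus the number of distinct sites that mutate. A site is \emph{ordinary} if it mutates exactly once, and \emph{recurrent} if it mutates more often. An ordinary site $c$ is derived exactly on the subtree of $T_c$ below its mutation.

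A history \emph{explains} $G$ if for each $g\in G$ there are two nodes, possibly equal, whose haplotypes sum to $g$. We fix such nodes and call them the \emph{terminals} of $g$. The numbers $k$, $q$ and $d$ in the following problem are constants.

\medskip
\noindent\textbf{Problem: }\textsc{Imperfect Phylogeny Haplotyping}, $\ipph(k,q,d)$\\
\textbf{Input: }A set $G$ of $n$ genotypes on $m$ sites and, optionally, the ancestral states.\\
\textbf{Question: }Is $G$ explained by a $d$-history with at most $k$ recombination nodes and at most $q$ recurrent mutations (and with the given ancestral states, if any)?
\medskip

\noindent The case $k=q=0$ is {\pph}. Our result is the following.

\begin{thm}\label{thm:main}
Let $r=k+q\ge1$. Let $J=kd+1$ if $d$ is finite, and $J=2^k$ otherwise. Then $\ipph(k,q,d)$ can be solved in time $f(k,q,d)\cdot(nm)^{O(rJ(r+J))}$ for some computable function $f$. On a YES instance the algorithm constructs a history.
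\end{thm}

Taking $k=d=1$ and $q=0$ gives the conjecture of \cite{SWG05}.

\begin{cor}
Haplotyping with a single recombination is solvable in polynomial time.
\end{cor}

\section{Reducing a solution to a frame of bounded size}\label{sec:frame}

Throughout the proof we suppose that a solution $N$ exists, and we fix it together with its terminals. To \emph{guess} some information about $N$ means to try all possibilities. A guess is abandoned if a later step cannot be carried out, and any history we construct is checked before it is returned. Hence we only need to analyse the correct guesses.

\subsection{Pre-processing}

If the ancestral states are given, we make them all 0 by replacing $g(c)$ with $2-g(c)$ wherever $\alpha(c)=1$. We then apply the following rule.

\begin{description}
\item[Monomorphic site reduction:] Delete every site that is monomorphic in $G$.
\end{description}

This is safe, because such a site can be restored either with no mutation or with one mutation on a new edge above the root. Next we run a polynomial-time {\pph} algorithm \cite{G02,BGLY03,EHK03} and stop if it succeeds. So we may assume that $G$ has no {\pph} solution.

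We guess the recurrent sites of $N$, of which there are at most $q$. All other sites are ordinary. If $d$ is finite, we also guess the crossover positions. They divide the sites into at most $kd+1$ intervals, called \emph{blocks}, and all sites in a block have the same local tree. If $d=\infty$, all sites form a single block. In both cases a site can be given the local tree of any other site in its block without exceeding the limit on crossovers.

Two ordinary sites are \emph{twins} if they lie in the same block and have the same column.

\begin{description}
\item[Twin reduction:] While there are twins, delete one of them from $G$ and from $N$.
\end{description}

A deleted site can be restored whenever its twin mutates only once: we subdivide the edge of the twin, and copy its ancestral state and local tree. In particular, the reduced instance still has no {\pph} solution.

\subsection{Removing the pendant subtrees}

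A node of $N$ is \emph{special} if it is the root, a recombination node, or the head of an edge on which a recurrent site mutates. There are at most $k+2q+1$ special nodes. Let $B$ be a set of nodes that includes them. The \emph{skeleton} of $B$ is the subgraph induced by $B$ and its ancestors.

The rest of $N$ consists of pendant subtrees, on which only ordinary sites mutate. The \emph{exit} of a node in such a subtree is the skeleton node from which the subtree hangs. A skeleton node is its own exit. Every node agrees with its exit at all sites that mutate in the skeleton.

Delete from the skeleton all edges that enter a special node, and all edges that leave a node with at least two outgoing skeleton edges. What remains is a set of directed paths, possibly single nodes. We call them \emph{sides}, since they play the role of the sides of the generator.

There are at most $5|B|$ sides. Indeed, summing the outdegree minus one over all skeleton nodes gives the number of recombination nodes minus one, and all sinks lie in $B$. The sum over nodes of outdegree at least two is thus at most $2|B|$, so at most $4|B|$ edges leave these nodes. Each side starts at the head of such an edge or at a special node.

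The next lemma provides a skeleton whose sites can be recognized without phasing.

\begin{lem}\label{lem:core}
There is a set $R\subseteq G$ with $|R|\le10(k+2q+1)$ and the following property. Let $N_0$ be the skeleton of the special nodes and the terminals of $R$. Then a site mutates in $N_0$ if and only if it is polymorphic in $R$.
\end{lem}
\begin{proof}
Let $N_1$ be the skeleton of the special nodes. In this proof, exits and sides refer to $N_1$. On each side that contains the exit of a terminal, choose a terminal with highest exit and a terminal with lowest exit. Let $R$ consist of one genotype for each chosen terminal.

A site that does not mutate in $N_0$ is constant on $N_0$, so it is monomorphic in $R$.

A site that mutates in $N_1$ changes state at most once along each side. Every state that it takes at a terminal therefore also occurs at a chosen terminal. The site is polymorphic in $G$, and hence in $R$.

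Finally, suppose that a site mutates in $N_0$ but not in $N_1$. It is derived at some terminal of $R$, and all nodes where it is derived have the same exit. It is thus polymorphic in $R$, unless all chosen terminals have the same exit. In that case all terminals have this exit. No site then mutates in $N_1$, since it would be monomorphic in $G$. The exit and its pendant subtrees form a {\pph} solution, a contradiction.
\end{proof}

We guess $R$. The sites that are polymorphic in $R$ form the set $C$ of \emph{core} sites, and the other sites are \emph{pendant}. From now on exits and sides refer to $N_0$, which has $s=O(r)$ sides. The \emph{exits of a genotype} are those of its two terminals. On $C$, the genotype is the sum of the haplotypes of its exits.

\subsection{Truncating the chains}

All sites that mutate on a side are ordinary. The \emph{kind} of such a site consists of its block, its local tree and its ancestral state. There are at most $2J$ kinds. In every local tree, restricted to $N_0$, a side is a path without branches. This gives the following.

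\begin{obs}\label{obs:between}
Let $a,c,b$ be sites of the same kind, not necessarily distinct, that mutate in this order on a side. A node of that side lying between the mutations of $a$ and $b$ is derived at $a$ and ancestral at $b$. Every other node of $N_0$ has the same state at $a$, $c$ and $b$.
\end{obs}

We need one normalization, which only matters if $d=\infty$. Let $c$ mutate on side $P$. The \emph{background} of $c$ records, for each genotype, the sum of the states at $c$ of those of its exits that are not on $P$. Suppose that $c'$ also mutates on $P$ and has the same block, ancestral state and background as $c$. If we give $c'$ the local tree of $c$, its states on $P$ do not change, and its states elsewhere in $N_0$ become those of $c$. So $G$ is still explained. We may therefore assume:
\begin{itemize}
\item[($*$)] Sites on the same side with the same block, ancestral state and background are of the same kind.
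\end{itemize}

We now subdivide the sides. On each side, the first and the last site of each kind are called \emph{guards}. Order the two exits of each genotype so that, if they lie on the same side, the first is not below the second. The \emph{type} of the genotype is the ordered pair of sides that contain its exits. We \emph{mark}
\begin{enumerate}
\item both ends of each side;
\item both ends of each edge on which a guard mutates;
\item for each type that occurs and each $i\in\{1,2\}$, the highest and the lowest $i$th exit among the genotypes of that type.
\end{enumerate}
A \emph{chain} is the part of a side between two consecutive marked nodes. A \emph{class} is a nonempty set consisting of all sites of one kind that mutate on one chain. There are $O(sJ+s^2)$ chains, so the number of classes is $\ell=O(sJ(s+J))$.

Each class $\gamma$ will be truncated to its first site $a_\gamma$ and its last site $b_\gamma$. Let $S_0$ consist of all these sites, together with the $O(s)$ sites that mutate on an edge of $N_0$ outside the sides. Note that $S_0$ contains all guards and all recurrent sites. We guess $S_0$ and the pairs $(a_\gamma,b_\gamma)$.

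A class $\gamma$ \emph{splits} a haplotype or genotype $x$ if $x(a_\gamma)\ne x(b_\gamma)$. By Observation~\ref{obs:between}, a node of $N_0$ whose haplotype is split by $\gamma$ is an interior node of the chain of $\gamma$. Moreover, $x(a_\gamma)-x(b_\gamma)$ has the same sign for all these nodes. Hence $\gamma$ splits the sum of two haplotypes of $N_0$ if and only if it splits at least one of them.

For $c\in C\setminus S_0$, let $L(c)$ be the list of classes $\gamma$ in the block of $c$ such that, for every $g\in G$, the value $g(c)$ lies weakly between $g(a_\gamma)$ and $g(b_\gamma)$. We can compute this list. By Observation~\ref{obs:between} it contains the true class of $c$.

\begin{lem}\label{lem:lists}
Each list $L(c)$ contains at most one class on each chain. At most $\ell^3$ sites have $|L(c)|\ge3$.
\end{lem}
\begin{proof}
Suppose that $\gamma,\gamma'\in L(c)$ lie on a chain $\sigma$ of side $P$. Write $a=a_\gamma$ and $a'=a_{\gamma'}$. Call a genotype \emph{quiet} if neither of its exits is an interior node of $\sigma$. Neither class splits a quiet genotype $g$, so
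\begin{equation}\label{eq:quiet}
g(a)=g(c)=g(a').
\end{equation}
We will also use that the states at $a$ and $a'$ are constant along every side other than $P$.

We first show that $\alpha(a)=\alpha(a')$. Since $a$ and $c$ are not twins, some genotype is not quiet. Say that its $i$th exit is interior to $\sigma$. By the third marking rule there are genotypes $g^+$ and $g^-$ of the same type such that the $i$th exit of $g^+$ is at or above the top of $\sigma$, and that of $g^-$ is at or below the bottom of $\sigma$.

\smallskip
\noindent\emph{Case 1: the other side in this type is not $P$.} Then $g^+$ and $g^-$ are quiet, and $g^-(a)-g^+(a)=1-2\alpha(a)$. The same holds for $a'$, so (\ref{eq:quiet}) gives $\alpha(a)=\alpha(a')$.

\smallskip
\noindent\emph{Case 2: the type is $(P,P)$.} If $i=1$, both exits of $g^-$ are at or below the bottom of $\sigma$, so both are derived at $a$ and $a'$. If $i=2$, both exits of $g^+$ are at or above the top of $\sigma$, so both are ancestral at $a$ and $a'$. The genotype concerned is quiet, and again (\ref{eq:quiet}) gives $\alpha(a)=\alpha(a')$.

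\smallskip
Next we show that $a$ and $a'$ have the same background. For a genotype with no exit on $P$ this is (\ref{eq:quiet}). For a genotype with both exits on $P$, both backgrounds are zero. If $g$ has exactly one exit on $P$, take a genotype $g^*$ of the same type whose exit on $P$ is marked. Then $g^*$ is quiet, and its exit on $P$ has the same state at $a$ and $a'$. By (\ref{eq:quiet}), so does its other exit. So does the corresponding exit of $g$, which lies on the same side. It now follows from ($*$) that $\gamma=\gamma'$.

For the second statement, take three classes in $L(c)$. They lie on different chains, so each genotype $g$ is split by at most two of them. If $\gamma$ is one that does not split $g$, then $g(c)=g(a_\gamma)$. The three classes thus determine the column of $c$, and also its block. As there are no twins, they determine $c$.
\end{proof}

Let $S$ consist of $S_0$ and the sites with $|L(c)|\ge3$. The \emph{frame} $F$ is obtained from $N_0$ by forgetting all sites outside $S$, and suppressing each unmarked node that is not incident to a remaining mutation. It inherits its sides and chains from $N_0$, and Observation~\ref{obs:between} holds in it. Its size is bounded by a function of $k$, $q$ and $d$, so we can guess it.

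The haplotypes of the nodes of $F$, which are vectors indexed by $S$, are the \emph{frame haplotypes}. A genotype may be the sum of two frame haplotypes in many ways. The guards ensure that this does not happen when it has an exit between two sites of a class. Call a genotype \emph{open} if some class splits it.

\begin{lem}\label{lem:unique}
For each open genotype $g$ there is exactly one unordered pair of frame haplotypes with sum $g|_S$.
\end{lem}
\begin{proof}
The exits of $g$ give one pair. Suppose that $g|_S=x+y=x'+y'$. Let $\gamma$ split $g$, and let $\gamma$ lie on chain $\sigma$ of side $P$. We may assume that $\gamma$ splits $x$ and $x'$, so both belong to nodes of $\sigma$. If $x=x'$ we are done.

Otherwise $x$ and $x'$ differ, and they differ only at sites that mutate on $\sigma$. The same is then true of $y$ and $y'$. Let $c$ be a site where they differ, and let $a$ and $b$ be the guards of its kind on $P$. Since $\sigma$ has an interior node, it carries no guard. Hence $y$ and $y'$ agree at $a$ and at $b$. If $y(a)=y(b)$, Observation~\ref{obs:between} gives $y(c)=y(a)=y'(a)=y'(c)$, a contradiction. So $y(a)\neq y(b)$ and $y'(a)\ne y'(b)$, and all four haplotypes belong to nodes of $P$.

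The sum of two haplotypes on $P$ determines them, because the upper one is ancestral at every heterozygous site. Thus $\{x,y\}=\{x',y'\}$.
\end{proof}

\section{Expanding the frame to a solution}\label{sec:extend}

\subsection{Restoring the pendant subtrees}

Pendant sites cannot simply be ignored, because two haplotypes in the same pendant subtree must agree on $C$. We show that a single graph, which can be computed from $G$, captures all such constraints.

The ancestral state of a pendant site is its state in $R$. By complementing columns we assume that it is 0. Order the columns of the pendant sites entrywise, and let $M$ contain one site for each distinct maximal column. No node of $N$ is derived at two sites of $M$, since their subtrees would then be nested and their columns comparable. Hence $\sum_{t\in M}g(t)\le2$ for every $g\in G$.

We define a multigraph $\Gamma$, possibly with loops, that has one edge for each genotype. Every $t\in M$ is a vertex, and $g(t)$ of the two ends of edge $g$ are attached to $t$. Each remaining end is attached to a new vertex of degree one. A \emph{core phasing} assigns to each vertex $v$ a vector $h_v\in\{0,1\}^C$ such that $h_v+h_w=g|_C$ for each edge $g=vw$.

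The solution $N$ gives a core phasing $h^*$. We match the ends of $g$ with its terminals, so that an end at $t\in M$ is matched with a terminal that is derived at $t$, and we restrict the haplotypes to $C$. This is well defined because all terminals derived at $t$ have the same exit.

\begin{lem}\label{lem:pendant}
Let $h$ be any core phasing, and let $N'$ be a history on $C$ in which every $h_v$ is the haplotype of a node. In polynomial time we can add pendant subtrees to $N'$, with one mutation for each pendant site, so that the result explains $G$.
\end{lem}
\begin{proof}
Give each of the $2n$ edge ends the vector of its vertex. We wish to extend these vectors to the pendant sites, so that the two ends of each edge $g$ sum to $g$. Call the ends with state 1 at a pendant site its \emph{carriers}. We require that
\begin{enumerate}[label=(P\arabic*)]
\item the carrier sets of any two pendant sites are nested or disjoint;
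\item all carriers of a pendant site agree on $C$.
\end{enumerate}
Such an extension suffices. By (P1) the carrier sets form a forest under inclusion, where equal sets are placed consecutively. By (P2) each tree of this forest can be hung from a node of $N'$ with the appropriate haplotype.

We first show that an extension exists. Let $K$ be a component of $\Gamma$ and let $c\in C$. The difference $h_v(c)-h^*_v(c)$ is negated along each edge. So either $h_v(c)=h_v^*(c)$ throughout $K$, or $h_v(c)=1-h^*_v(c)$ throughout $K$. For $v,w\in K$ it follows that $h_v=h_w$ if and only if $h^*_v=h^*_w$.

Now give each end the pendant states of its terminal in $N$. Then (P1) holds, and (P2) holds with respect to $h^*$. The column of any pendant site is at most the column of some $t\in M$. Its carriers are thus ends of edges incident to $t$, and lie in one component. So (P2) also holds with respect to $h$.

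To find an extension, introduce a bit $\xi_{g,c}$ for each heterozygous entry, saying which end of $g$ has state 1 at $c$. For core sites these bits are constants. Consider a pendant site $c$ and any other site $c'$. The pairs of states that a genotype contributes at $(c,c')$ are fixed, unless it is heterozygous at both. In that case it contributes $\{00,11\}$ or $\{01,10\}$, according to the parity of $\xi_{g,c}+\xi_{g,c'}$. If both parities occur, then (P1) or (P2) fails. The requirement for $(c,c')$ therefore says that all these parities have a common value, which lies in an easily computed subset of $\{0,1\}$. This is a system of linear equations modulo 2, and we solve it by Gaussian elimination.
\end{proof}

\subsection{Restoring the chains}

It remains to find a core phasing and a history on $C$ that contains it. Let $\pi$ choose a class $\pi(c)\in L(c)$ for each $c\in C\setminus S$. We give $c$ the ancestral state and the local tree of $a_{\pi(c)}$. For a chain $\sigma$, let $D_\sigma$ consist of the sites that mutate on $\sigma$ in $F$ and the sites $c$ for which $\pi(c)$ lies on $\sigma$. A vector is \emph{inside} $\sigma$ if it is split by a class on $\sigma$.

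We call a pair $(\pi,h)$ \emph{good} if
\begin{enumerate}[label=(G\arabic*)]
\item $h$ is a core phasing;
\item $h_v|_S$ is a frame haplotype for each vertex $v$;
\item $h_v(c)\in\{h_v(a_{\pi(c)}),h_v(b_{\pi(c)})\}$ for each vertex $v$ and each $c\in C\setminus S$;
\item for each chain $\sigma$, the sets $X_v=\{c\in D_\sigma: h_v\text{ is derived at }c\}$, taken over all $h_v$ inside $\sigma$, are totally ordered by inclusion.
\end{enumerate}
By Observation~\ref{obs:between}, the true classes and $h^*$ form a good pair. Note that, by (G2) and (G3), all $h_v$ inside $\sigma$ agree outside $D_\sigma$.

\begin{lem}\label{lem:expand}
Given a good pair $(\pi,h)$, in polynomial time we can insert into $F$ one mutation for each $c\in C\setminus S$, so that every $h_v$ becomes the haplotype of a node.
\end{lem}
\begin{proof}
Fix a chain $\sigma$. The \emph{rank} of $c\in D_\sigma$ is the number of vertices $v$ such that $h_v$ is inside $\sigma$ and $c\notin X_v$. By (G4), each $X_v$ is an initial segment of any ordering of $D_\sigma$ by non-decreasing rank. By (G2), the sites already on $\sigma$ appear in such an order. By (G3), the rank of a new site $c$ lies weakly between those of $a=a_{\pi(c)}$ and $b=b_{\pi(c)}$.

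We insert the new sites one at a time. If $a=b$, let $e=a$. Otherwise let $e$ be the last site before $b$ whose rank is at most that of $c$; this is $a$ or a later site. Subdivide the edge of $e$, placing $e$ on the upper half and $c$ on the lower half. The ranks remain non-decreasing. We do this for all chains.

In the resulting history, a frame node that is not split by $\pi(c)$ has the same state at $c$ as at $a$. If $a\ne b$ this follows as in Observation~\ref{obs:between}. If $a=b$ it holds because no frame node lies between the two mutations.

Now take a vertex $v$ and a frame node $x$ with haplotype $h_v|_S$. By (G3), the new haplotype of $x$ agrees with $h_v$ at every $c\in C\setminus S$ such that $\pi(c)$ does not split $h_v$. If no class splits $h_v$, we are done. Otherwise $h_v$ is inside exactly one chain $\sigma$, and $x$ lies on $\sigma$. Then all nodes of $\sigma$ agree with $h_v$ outside $D_\sigma$. Since $X_v$ is an initial segment of the sites on $\sigma$, one of these nodes also agrees with $h_v$ on $D_\sigma$.
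\end{proof}

\subsection{Finding a good pair}

A violation of (G4) involves two vertices and two sites, so it appears to depend on four choices. We use Lemma~\ref{lem:unique} to express it in terms of the two sites alone.

\begin{lem}\label{lem:sat}
A good pair can be found in polynomial time.
\end{lem}
\begin{proof}
First consider a component of $\Gamma$ with no open edge. We assign frame haplotypes to its vertices, with the correct sums on $S$, by trying all values at one vertex and propagating along the edges. This succeeds because $h^*$ provides such an assignment. None of the chosen haplotypes is split, so they play no role in (G4). Whatever $\pi$ turns out to be, we extend them by $h_v(c)=h_v(a_{\pi(c)})$. The sums are correct, because $\pi(c)\in L(c)$ implies $g(c)=g(a_{\pi(c)})$ when $g$ is not open. We can thus set these components aside.

Next let $g$ be an open genotype, and let $\{x,y\}$ be the pair given by Lemma~\ref{lem:unique}. Call $g$ \emph{internal} if $x$ and $y$ are inside the same chain. We define two \emph{canonical vectors} $g^1,g^2\in\mathbb Z^C$ with sum $g|_C$.

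\smallskip
\noindent\emph{Case 1: $g$ is not internal.} On $S$ put $g^1=x$ and $g^2=y$. For $c\in C\setminus S$, the class $\pi(c)$ splits at most one of $x$ and $y$. If it does not split $x$, put $g^1(c)=x(a_{\pi(c)})$. Otherwise put $g^2(c)=y(a_{\pi(c)})$. The remaining entry is determined by the sum. The entries at $c$ depend only on $\pi(c)$. Any pair $(\pi,h)$ that satisfies (G1)--(G3) places $g^1$ and $g^2$ on the ends of $g$, in some order.

\smallskip
\noindent\emph{Case 2: $g$ is internal, with chain $\sigma$.} In a good pair the ends of $g$ agree outside $D_\sigma$, so each heterozygous core site $c$ of $g$ lies in $D_\sigma$. Its ancestral state is therefore known in advance. If $c\in S$ it is given by $F$. Otherwise it is that of the class of $L(c)$ on $\sigma$, which is unique by Lemma~\ref{lem:lists}. Let $g^1$ be ancestral and $g^2$ derived at all these sites, and let both equal $g(c)/2$ at the other core sites. These vectors do not depend on $\pi$. By (G4), any good pair places them on the ends of $g$, in some order.

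\smallskip
In each remaining component $K$ choose an open edge $g_K$, internal if possible. Let the variable $z_K$ say whether a fixed end of $g_K$ receives $g_K^1$ or $g_K^2$. Propagating the equations $h_v+h_w=g|_C$ along a spanning tree of $K$ defines an integer vector $h_v$ for each $v\in K$. Its entries on $S$ depend only on $z_K$, and its entry at $c\notin S$ depends only on $z_K$ and $\pi(c)$. We impose the following constraints.
\begin{enumerate}[label=(\alph*)]
\item Conditions (G1)--(G3) hold on $K$. Here (G2) involves only $z_K$, while (G1) and (G3) can be checked one site at a time. Each check involves $z_K$ and at most one variable $\pi(c)$.
\item Each internal edge of $K$ carries its two canonical vectors. If there is such an edge, then $g_K$ is internal, so this constraint involves only $z_K$.
\item For each chain $\sigma$ and all core sites $c,c'$: if $c,c'\in D_\sigma$, then there are no two canonical vectors inside $\sigma$ such that one is derived at $c$ but not at $c'$, and the other at $c'$ but not at $c$. Whether a canonical vector is inside $\sigma$ does not depend on $\pi$. So this constraint involves at most the variables $\pi(c)$ and $\pi(c')$.
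\end{enumerate}
Every good pair satisfies these constraints for suitable values of the $z_K$, so they have a solution. Conversely, take any solution. By (a) and (b), every open edge carries its canonical vectors. Every $h_v$ that is inside a chain lies at an end of an open edge, and is thus canonical. Hence (c) implies (G4), and the pair is good.

Each $z_K$ has two possible values, and each $\pi(c)$ has at most two by the definition of $S$. Each constraint involves at most two variables, so every forbidden combination of values is excluded by a clause with at most two literals. We obtain an instance of 2-SAT of polynomial size, and 2-SAT can be solved in linear time \cite{APT79}.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We carry out the pre-processing and the guesses of Section~\ref{sec:frame}. We then find a good pair with Lemma~\ref{lem:sat}, expand the frame with Lemma~\ref{lem:expand}, and add the pendant subtrees with Lemma~\ref{lem:pendant}. Finally we restore the twins and the monomorphic sites, and undo the complementation of columns.

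For the correct guesses the resulting history explains $G$. Its recombination nodes and recurrent mutations are those of $F$, so there are at most $k$ and $q$ of them. If the ancestral states were prescribed, then they are all 0 in $F$, and every added site also receives ancestral state 0.

Suppose that $d$ is finite. Each core site, and each twin of a core site, uses the incoming edges that its block uses in $N$. The states at the other sites do not depend on their local trees, so we let each of them copy the nearest site of the former sort. No node then has more than $d$ crossovers.

The guesses consist of $O(r)$ genotypes, $O(r+J+\ell)$ sites and crossover positions, and a frame whose size depends only on $k$, $q$ and $d$. Each guess is processed in polynomial time. Since $\ell=O(rJ(r+J))$, the stated running time follows.
\end{proof}

\section{Conclusions and open problems}\label{sec:conc}

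We have shown that genotypes can be phased in polynomial time under any fixed bound on the number of recombinations and recurrent mutations. Two natural extensions are ruled out unless $\mathrm{P}=\mathrm{NP}$. The bound on the total number of recombinations cannot be replaced by a bound per biconnected component, since the problem is NP-complete for galled trees \cite{GMSZ10}. Nor can arbitrarily many missing entries be allowed, since this makes even {\pph} NP-complete \cite{KS05}.

Our algorithm settles the complexity for fixed $k$ and $q$, but its exponent is far too large for practical use. It would be valuable to have an algorithm of low degree for a single recombination. The main theoretical question is whether {\ipph} is fixed parameter tractable in $k+q$. For phased input with a known root, $q=0$ and $d=\infty$, this follows from \cite{KS14}. For genotypes, our method would need a replacement for the enumeration in Section~\ref{sec:frame}, as the remaining steps take polynomial time of fixed degree.

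Finally, the bound of two in Lemma~\ref{lem:lists} comes from the fact that a genotype has two exits. For polyploid organisms the lists can be longer, and the reduction to 2-SAT breaks down. Which restrictions on polyploid data allow a result similar to Theorem~\ref{thm:main}?

\end{document}
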